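\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hAut}{\operatorname{hAut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcO}{\mathcal O}
\newcommand{\CAT}{\mathrm{CAT}}
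\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\DIFF}{\mathrm{DIFF}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\cl}[1]{\textup{\textbf{(#1)}}}

\titleformat{\section}[block]{\normalfont\Large\filcenter\bfseries}{\thesection.}{.33em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{.33em}{}[.]
\setlist{topsep=2pt,itemsep=2pt,parsep=2pt}

\begin{document}

\title{Are two given manifolds homeomorphic?\\ The case of a finite fundamental group\footnote{%
2020 \emph{Mathematics Subject Classification}. Primary 57R67; Secondary 55P10, 57K40, 20G30.\newline
\emph{Key words and phrases}. homeomorphism problem, surgery, self-equivalence, polycyclic group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every finite group $\pi$ and every $n$, it is decidable whether two closed combinatorial $n$-manifolds with fundamental group $\pi$ are homeomorphic. This includes $n=4$. For $n\geq5$, PL homeomorphism and diffeomorphism are decidable as well, which extends a theorem of Nabutovsky and Weinberger from the trivial group to all finite groups. For $n\geq 4$ in the first case and $n\geq5$ in the other two, one can also decide whether a given homotopy equivalence is homotopic to an isomorphism.
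\end{abstract}

\section{Introduction}

The homeomorphism problem asks for an algorithm that tells whether two closed manifolds, given by triangulations, are homeomorphic. Markov showed that there is none in any dimension $n\geq4$; see \cite{FHK} for a recent account. Knowing the fundamental group in advance does not remove the difficulty. Nabutovsky and Weinberger \cite{NW} constructed a group for which the problem is undecidable even among manifolds known to be simple homotopy equivalent. We show that this never happens for a finite group.

\begin{mainthm}\label{t:top}
For every finite group $\pi$ and every $n$, there is an algorithm that decides whether two given closed combinatorial $n$-manifolds with fundamental group $\pi$ are homeomorphic.
\end{mainthm}

For $n\leq3$, no assumption on the group is needed \cite{Kuperberg}, so the content of the theorem lies in $n\geq4$. The simply connected case is due to Nabutovsky and Weinberger \cite{NW} for $n\geq5$. For $n=4$, it follows from Freedman's classification and was worked out by Bastl et al.\ \cite{Bastl}, who also decide \emph{stable} diffeomorphism for certain other groups. Classifications of $4$-manifolds by explicit invariants are available for special finite groups, such as the cyclic ones \cite{HK}. We know of no earlier algorithm that covers all finite groups in any dimension $n\geq4$.

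The paper \cite{NW} also treats simply connected PL and smooth manifolds, and this part extends too.

\begin{mainthm}\label{t:diff}
For every finite group $\pi$ and every $n\geq5$, there is an algorithm that decides whether two given closed smooth $n$-manifolds with fundamental group $\pi$ are diffeomorphic. The same holds for PL manifolds and PL homeomorphism.
\end{mainthm}

The argument of \cite{NW} rests on the fact that the homotopy type and the rational Pontryagin classes determine a simply connected manifold up to finitely many possibilities. This fails for finite groups, as fake lens spaces show \cite[\S14E]{Wall}. Whitehead torsion and surgery obstructions take infinitely many values, and one has to determine which of them are absorbed by self-equivalences.

\subsection*{General version}

Throughout the paper, $\CAT$ is one of $\TOP$, $\PL$, $\DIFF$, and either $n\geq5$, or $n=4$ and $\CAT=\TOP$. For $\CAT=\TOP$, the input manifolds are combinatorial. Orientability is not assumed.

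\begin{mainthm}\label{t:main}
Fix $\CAT$, $n$ and a finite group $\pi$. There are algorithms that, for given closed connected $n$-manifolds $M$, $N$ with fundamental group $\pi$, perform the following tasks.
\begin{enumerate}[label=\textup{\textbf{C.\arabic*.}},ref=C.\arabic*,leftmargin=3.2em]
\item\label{t:map} Decide whether a given homotopy equivalence $N\to M$ is homotopic to a $\CAT$-isomorphism.
\item\label{t:iso} Decide whether $M$ and $N$ are $\CAT$-isomorphic.
\end{enumerate}
\end{mainthm}

Theorem~\ref{t:top} for $n\geq4$ and Theorem~\ref{t:diff} are instances of Theorem~\ref{t:iso}. The algorithms contain finite tables that depend on $n$ and $\pi$, for example a presentation of the Whitehead group of $\pi$. We prove that these tables exist, which is all that decidability requires. We do not claim a single algorithm for all $n$ and $\pi$, nor any bound on the running time.

\subsection*{Origin of the method}

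Filakovsk\'y and Vok\v{r}\'inek \cite{FV} decide whether two maps are homotopic by climbing a Postnikov tower. The choices made at the lower stages form a non-abelian group, and their idea is to carry this group along with a polycyclic series, because such a series survives the passage to kernels and extensions. We apply this idea to self-equivalences instead of self-homotopies. It yields a test for whether an automorphism of the homotopy groups is induced by a self-equivalence. This membership test is what the algorithms of Grunewald and Segal \cite{GS} need in order to produce generators for the group of self-equivalences that preserve the rational invariants of a manifold. We then evaluate the remaining surgery invariants on these generators, using bordism to reduce each evaluation to finitely many fixed examples.

The plan of combining Postnikov towers, arithmetic groups and surgery comes from \cite{NW}. It is also remarked there that finite groups should cause little difficulty on the level of homotopy types, and we claim no novelty for deciding homotopy equivalence. Orbit and stabilizer computations along Postnikov towers appear in the work of \v{S}imkov\'a \cite{Simkova}. The arithmeticity statement in Section~\ref{s:towers} follows \cite{DDK,Tri,BKK}.

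\subsection*{Notation}

A \emph{marking} of a connected space $X$ consists of a base point and an isomorphism $\pi_1(X)\cong\pi$. A map is \emph{marked} if it is pointed and induces the identity of $\pi$. It then has a preferred equivariant lift to the universal covers, denoted by the same letter. We write $\wt X$ for the universal cover and $\mcE(X)$ for the group of pointed homotopy classes of marked self-equivalences.

A marking of a manifold $M$ also includes an orientation of $\wt M$, which marked maps need not preserve. The orientation character is $w\colon\pi\to\{\pm1\}$. For a finitely generated abelian group $H$, we write $\ol H$ for its quotient by torsion. We put $I=[0,1]$ and $G/\DIFF=G/O$.

\section{Surgery}\label{s:surgery}

In this section, we recall three invariants of a homotopy equivalence that together detect isomorphisms, and we show how to compute them.

\subsection*{Searches and tables}

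Polyhedra and PL maps are stored with real algebraic coordinates. A smooth manifold, possibly with corners, is stored as a compact semialgebraic $C^2$ submanifold of a Euclidean space, defined over the real algebraic numbers. Maps between such manifolds are semialgebraic too, and a smooth input comes with a semialgebraic combinatorial triangulation. Nothing is lost in this way. By Nash's theorem and semialgebraic partitions of unity, smooth manifolds and maps can be approximated by semialgebraic ones, relative to parts that already have this form \cite{Shiota}. By Tarski's theorem, real coefficients can be replaced by algebraic ones, and it is decidable whether a stored map is continuous, is an isomorphism, or has a given regular value.

Several other properties have finite certificates. Charts certify that a polyhedron is a PL manifold, a product neighbourhood certifies PL transversality, and a homotopy certifies that two maps are homotopic. A simple homotopy equivalence is certified by a sequence of expansions and collapses together with a homotopy. To \emph{search} for a configuration with such properties is to run through all candidates and all certificates. A search stops exactly when the configuration exists.

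A \emph{table} is a finite list of stored objects and integers that depends only on $\CAT$, $n$, $\pi$ and $w$. There are finitely many $w$, so all our tables can be built into the algorithm. Markings and universal covers of the inputs are computed by coset enumeration, which terminates because $\pi$ is finite.

We will use two algorithms for simply connected targets.

\begin{thm}[{\cite[Theorems A and B]{FV}}]\label{t:FV}
Let $X$, $Y$ be finite pointed complexes with $Y$ simply connected. One can decide whether two given maps $X\to Y$ are homotopic, and one can compute generators of the group $[\Sigma X,Y]$.\qed
\end{thm}

The generators are produced as maps to a Postnikov stage of $Y$. Their lifts to PL maps $\Sigma X\to Y$ are then found by a search.

\subsection*{Results from surgery theory}

Our references are \cite[\S\S3, 5, 6, 9, 10]{Wall}, together with \cite{KS} and \cite{FQ} for the topological category. Put
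\[L=L^s_{n+1}(\bbZ\pi,w)=L^s_{n+5}(\bbZ\pi,w).\]
This abelian group is finitely generated \cite{WallVI}. A \emph{$(\pi,w)$-manifold} is a compact manifold $V$ with a principal $\pi$-covering, oriented so that $g\in\pi$ acts with degree $w(g)$. Let $F\colon W\to V$ be a degree one normal map to such a manifold, of dimension $n+1$ or $n+5$, that is a simple equivalence on the boundary. It has a surgery obstruction $\sigma(F)\in L$ with the following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=3.2em]
\item\label{S1} It is additive under disjoint unions and under gluing along boundary components, and it changes sign with the orientation. It is invariant under bordisms of source and target that are products on the boundary. It is unchanged by the product with $\CP$, by passing from $\DIFF$ to $\PL$ to $\TOP$, and by composing with a simple equivalence of $(\pi,w)$-manifolds that respects the oriented coverings.
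\item\label{S2} If the covering of $V$ is connected and simply connected and $\sigma(F)=0$, then $F$ is normally bordant, relative to the boundary, to a simple equivalence. In dimension $n+5$, every element of $L$ is an obstruction.
\end{enumerate}

A homotopy equivalence $f\colon N\to M$ has a Whitehead torsion $\tau(f)\in\Wh(\pi)$ and a normal invariant $\eta(f)\in[M,G/\CAT]$. The latter vanishes exactly when there is a normal cobordism over $M\times I$ from $\id_M$ to $f$. The obstructions of normal cobordisms from $\id_M$ to itself define a homomorphism
\[\theta\colon[\Sigma(M_+),G/\CAT]\longrightarrow L,\]
whose image we denote by $\Theta(M)$. If $\tau(f)=0$ and $\eta(f)=0$, the obstructions of normal cobordisms from $\id_M$ to $f$ form a coset $\lambda(f)\in L/\Theta(M)$.

\begin{thm}[surgery exact sequence]\label{t:ses}
A homotopy equivalence $f\colon N\to M$ is homotopic to a $\CAT$-isomorphism if and only if $\tau(f)=0$, $\eta(f)=0$ and $\lambda(f)=0$.\qed
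\end{thm}

For $n=4$, this uses the topological $s$-cobordism theorem for finite fundamental groups \cite[Theorem~7.1A]{FQ}.

\begin{lem}\label{l:composition}
Let $f\colon N\to M$ be a marked equivalence and let $\gamma\in\mcE(M)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pair $(\tau(\gamma f),\eta(\gamma f))$ depends only on $\gamma$ and $(\tau(f),\eta(f))$.
\item If $\tau$ and $\eta$ vanish on both $f$ and $\gamma$, and $\gamma$ preserves the orientation of $\wt M$, then $\lambda(\gamma f)=\lambda(\gamma)+\lambda(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\tau(\gamma f)=\tau(\gamma)+\tau(f)$, and composition with $\gamma\times\id_I$ takes normal cobordisms to normal cobordisms. This gives (a). In (b), this composition turns a normal cobordism from $\id_M$ to $f$ into one from $\gamma$ to $\gamma f$, with the same obstruction by \ref{S1}. Glue the latter to a normal cobordism from $\id_M$ to $\gamma$.
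\end{proof}

\subsection*{Rational invariants}

Let $\mcO$ be the maximal order in the centre of $\bbQ\pi$. The group $K_1(\bbZ\pi)$ is finitely generated, and the reduced norm $\nr\colon K_1(\bbZ\pi)\to\mcO^\times$ has finite kernel \cite[Chapter~2]{Oliver}. With $e=2|\pi|$, the formula $x\mapsto\nr(x)^e$ therefore defines a homomorphism $\Wh(\pi)\to\mcO^\times$ with finite kernel. We write $\chi(f)$ for its value on $\tau(f)$. Since $\bbQ\pi$ is semisimple, the torsion of a self-equivalence can be computed over $\bbQ\pi$ on homology:
\begin{equation}\label{e:chi}
\chi(\gamma)=\prod_j\nr\bigl(\gamma_*\,\big|\,H_j(\wt M;\bbQ)\bigr)^{(-1)^je}\qquad\text{for }\gamma\in\mcE(M).
\end{equation}

Let $\mcL(\wt N)\in H_*(\wt N;\bbQ)$ be the Poincar\'e dual of the total Hirzebruch class. Its top component is the fundamental class. For a marked equivalence $f\colon N\to M$, put
\[v(f)=\bigl(f_*\mcL(\wt N),\chi(f)\bigr)\in H_*(\wt M;\bbQ)\oplus\mcO.\]
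We let $\gamma\in\mcE(M)$ act on $\mcO$ as multiplication by $\chi(\gamma)$, so that $v(\gamma f)=\gamma\cdot v(f)$. Torsion and rational Pontryagin classes are topological invariants. Hence $v(f)=v(\id_M)$ for every marked isomorphism $f$ that preserves the orientations of the universal covers.

\begin{lem}\label{l:finite}
The pair $(\tau(f),\eta(f))$ takes only finitely many values on marked equivalences $f$ with $v(f)=v(\id_M)$.
\end{lem}

\begin{proof}
The equation $\chi(f)=1$ leaves finitely many possibilities for $\tau(f)$. The stable bundle underlying $\eta(f)$ is, up to sign, $(f^{-1})^*TN-TM$. Its Hirzebruch class is trivial on $\wt M$, hence on $M$ by transfer. The group $[M,G/\CAT]$ is finitely generated under Whitney sum, and the logarithm of the Hirzebruch class maps it to $\bigoplus_{j>0}H^{4j}(M;\bbQ)$ by a rational isomorphism. So $\eta(f)$ lies in its finite torsion subgroup.
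\end{proof}

\subsection*{Presented normal maps}

The spaces $G/\CAT$ and $\TOP/\PL$ are simply connected and of finite type. We tabulate finite simply connected complexes $Y_\CAT$ and $Y_0$ of dimension at most $n+8$ with $(n+8)$-connected maps to them. We also tabulate PL maps $Y_0\to Y_\PL\to Y_\TOP$ that represent the natural ones. The complex $Y_\DIFF$ is thickened to a smooth manifold.

Let $\CAT$ be $\PL$ or $\DIFF$. The map $Y_\CAT\to G/\CAT$ amounts to a $D^k$-bundle $\xi$ over $Y_\CAT$ and a map $t\colon(D\xi,S\xi)\to(D^k,S^{k-1})$ of degree one on the fibres. We take $k$ much larger than $n$ and add $\xi$ and $t$ to the table.

\begin{defn}
A \emph{presented normal map} over a compact $\CAT$ manifold $V$ consists of a $\CAT$ map $u\colon V\to Y_\CAT$ and a homotopy of pairs from the induced map $D(u^*\xi)\to D^k$ to a map transverse to $0$. Its underlying normal map is the projection $W\to V$ of the preimage of $0$.
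\end{defn}

This is Sullivan's construction of the normal map classified by $u$; see \cite[\S10]{Wall} and \cite[Chapter~2]{MM}. We use two standard facts about it, for $\dim V\leq n+6$. By transversality, a presentation over a part of $\partial V$ extends over $V$ once $u$ has been extended. By the Pontryagin--Thom construction, every normal map has a presentation, up to an isomorphism of its source and a homotopy, and normal bordisms relative to the boundary are realized by changing the homotopy in the presentation.

\subsection*{Computations with normal maps}

We now compute the invariants one after another.

\begin{prop}\label{p:primary}
For a given marked equivalence $f\colon N\to M$, one can compute $\tau(f)$, $v(f)$ and a map $M\to Y_\CAT$ representing $\eta(f)$. For two such equivalences with the same target, one can decide whether their pairs $(\tau,\eta)$ agree.
\end{prop}

\begin{proof}
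A matrix representing $\tau(f)$ is obtained by linear algebra from a contraction of the algebraic mapping cone. Tabulate a presentation of $\Wh(\pi)$, matrices representing its generators, and their images in $\mcO$. Search for a combination of the generators and a sequence of elementary operations that relates it to our matrix. This gives $\tau(f)$ and $\chi(f)$.

For $\mcL(\wt N)$, we use Thom's definition \cite[\S20]{MS}. Put $Q=\wt N\times S^{n+2}$, so that $\mcL(Q)=\mcL(\wt N)\times[S^{n+2}]$. For $j\geq n+2$, the classes $g^*[S^j]$ of PL maps $g\colon Q\to S^j$ span $H^j(Q;\bbQ)$. The value of such a class on $\mcL(Q)$ is the signature of a generic fibre of $g$. It remains to search for a spanning family of maps.

For $\CAT\neq\TOP$, search for a presented normal map $W\to M$ and an isomorphism $N\cong W$ under which it is homotopic to $f$. A normal map whose underlying map is a homotopy equivalence has the normal invariant of that equivalence. So $u$ represents $\eta(f)$. For $\CAT=\TOP$, do this in $\PL$ and compose with $Y_\PL\to Y_\TOP$. Normal invariants are compared by Theorem~\ref{t:FV}.
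\end{proof}

\begin{prop}\label{p:sigma}
Let $\CAT$ be $\PL$ or $\DIFF$. One can compute $\sigma(F)$ for a given presented normal map $F$ over a $(\pi,w)$-manifold $V$ of dimension $n+1$ or $n+5$ that is a simple equivalence on the boundary.
\end{prop}

\begin{proof}
After a product with $\CP$, we may assume that $\dim V=n+5$. We claim that $\sigma(F)=0$ if and only if the following configuration exists:
\begin{itemize}
\item a bordism of $(\pi,w)$-manifolds over $Y_\CAT$ from $V$ to some $V'$ that is a product on the boundary;
\item a presented normal map over $V'$, for the resulting map $V'\to Y_\CAT$, that agrees with $F$ on the boundary and is a simple equivalence.
\end{itemize}
If it exists, the presentations extend over the bordism and $\sigma(F)=0$ by \ref{S1}. Conversely, let $\sigma(F)=0$. Attach $1$-handles and $2$-handles to $V\times I$ along the interior of $V\times1$, so that the new end $V'$ is connected and its fundamental group maps isomorphically to $\pi$. The circles used here have trivial normal bundles, since the orientation character factors through $\pi$. The map to $Y_\CAT$ extends over the handles, since $Y_\CAT$ is simply connected. Extend the presentation as well. The normal map over $V'$ has obstruction zero, and \ref{S2} proves the claim.

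Tabulate a presentation of $L$ with generators $x_1,\dots,x_r$ and presented normal maps $F_l$ with $\sigma(F_l)=x_l$. Search for integers $z_1,\dots,z_r$ and a configuration as above for the disjoint union $F-\sum z_lF_l$. The search stops, and then $\sigma(F)=\sum z_lx_l$.
\end{proof}

For a finite complex $Y$, let $\Omega_m(Y)$ be the bordism group of closed $m$-dimensional PL $(\pi,w)$-manifolds with a map to $Y$. It is a homotopy group of a connective Thom spectrum of finite type, so it is finitely generated. Once its generators are tabulated, a search finds a bordism from any given manifold over $Y$ to a combination of them.

\begin{prop}\label{p:lambda}
One can compute generators of $\Theta(M)$. For a given $f\colon N\to M$ with $\tau(f)=0$ and $\eta(f)=0$, one can compute $\lambda(f)$.
\end{prop}

\begin{proof}
Theorem~\ref{t:FV} provides generators of $[\Sigma(M_+),Y_\CAT]\cong[\Sigma(M_+),G/\CAT]$. Each of them defines a map $M\times S^1\to Y_\CAT$. By \ref{S1}, its image under $\theta$ is the obstruction of the associated topological normal map over $M\times S^1$, and such obstructions define a homomorphism $\Omega_{n+1}(Y_\CAT)\to L$. We tabulate its values on generators and evaluate it by searching for a bordism. This gives $\Theta(M)$.

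For $\CAT\neq\TOP$, search for a presented normal map over $M\times I$ whose ends are $\id_M$ and $f$, up to isomorphisms of the sources and homotopies. Its obstruction represents $\lambda(f)$ and is computed by Proposition~\ref{p:sigma}.

Now let $\CAT=\TOP$. The normal cobordism need not be triangulable, so we cannot search for it. Fix a nullhomotopy of $Y_0\to G/\TOP$; it will not be used in the computation. Call a presented PL normal map \emph{special} if its map $u$ is given as a composition through $Y_0$. Suppose that $F$ is a special simple equivalence over a closed $(\pi,w)$-manifold of dimension $n$ or $n+4$. The nullhomotopy determines a topological normal cobordism from the identity to $F$, up to normal bordism relative to the ends. Let $\omega(F)\in L$ be its obstruction. Then $\omega$ is additive and $\omega(F\times\CP)=\omega(F)$.

Let $F'$ be a special normal map over an $(n+5)$-dimensional $V$ that is a simple equivalence on the boundary. With a suitable convention for boundary orientations,
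\begin{equation}\label{e:omega}
\omega(\partial F')=\sigma(F').
\end{equation}
Indeed, the nullhomotopy gives a topological normal map over $V\times I$. Its boundary is glued from $F'$, the identity of $V$, and the cobordism that defines $\omega(\partial F')$. The total obstruction of this boundary vanishes by \ref{S1}.

Tabulate generators $V_l\to Y_0$ of $\Omega_{n+4}(Y_0)$. By the Kirby--Siebenmann classification \cite{KS}, the composition $V_l\to Y_0\to G/\PL$ is the normal invariant of a homeomorphism from a PL manifold to $V_l$. Hence each generator carries a special simple equivalence $F_l$. We add $F_l$ and $\omega(F_l)$ to the table.

Since $\eta(f)=0$, the PL normal invariant of $f$ lifts to $\TOP/\PL$. A search therefore finds a special presentation $F$ of $f$, and $\omega(F)$ represents $\lambda(f)$. Next, search for integers $z_l$ and a special normal map $F'$ with
\[\partial F'=F\times\CP-\sum z_lF_l.\]
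It exists because the $V_l$ generate $\Omega_{n+4}(Y_0)$ and presentations extend over bordisms. By \eqref{e:omega}, we have $\omega(F)=\sigma(F')+\sum z_l\,\omega(F_l)$, and Proposition~\ref{p:sigma} for $\PL$ computes the right-hand side.
\end{proof}

\section{Deciding the existence of an isomorphism}

\subsection*{A single equivalence}

The first half of Theorem~\ref{t:main} is now immediate.

\begin{proof}[Proof of Theorem~\ref{t:map}]
Choose markings for which the given equivalence is marked. Test the three conditions of Theorem~\ref{t:ses} in turn, using Propositions~\ref{p:primary} and~\ref{p:lambda}.
\end{proof}

\subsection*{All equivalences}

There may be infinitely many equivalences $N\to M$, so they cannot be tested one by one. Let a group $\Gamma$ act on a set. By \emph{solving the orbit problem} we mean the following: for given points $x$ and $x'$, decide whether $\gamma x=x'$ for some $\gamma\in\Gamma$, find such a $\gamma$ if it exists, and compute finitely many generators of the stabilizer of $x$ in $\Gamma$. If generators of $\Gamma$ are known, the orbit is finite and equality of points is decidable, this is done by listing the orbit and applying Schreier's lemma.

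We isolate two claims about marked manifolds.
\begin{itemize}[leftmargin=4.5em]
\item[\cl{equiv}] One can decide whether a marked equivalence $N\to M$ exists, and find one if it does.
\item[\cl{orb}] One can solve the orbit problem for $\mcE(M)$ acting on $H_*(\wt M;\bbQ)\oplus\mcO$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:iso} from \cl{equiv} and \cl{orb}]
Fix a marking of $M$ and a base point of $N$. Any isomorphism can be isotoped to a pointed one, which is then marked and orientation preserving for one of the $2|\Aut\pi|$ markings of $N$. We try each of these markings, and discard it as soon as one of the steps below fails.

First, find a marked equivalence $f\colon N\to M$ by \cl{equiv}. All the others are the maps $\gamma f$ with $\gamma\in\mcE(M)$.

Second, use \cl{orb} to replace $f$ by some $\gamma f$ so that $v(f)=v(\id_M)$, and to compute generators of the stabilizer $\Gamma_1$ of $v(\id_M)$. The remaining candidates for an isomorphism are the maps $\gamma f$ with $\gamma\in\Gamma_1$.

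Third, by Lemma~\ref{l:composition}(a), the group $\Gamma_1$ acts on the pairs $(\tau(\gamma f),\eta(\gamma f))$. These form a finite set by Lemma~\ref{l:finite}, and their equality is decidable by Proposition~\ref{p:primary}. We list them and replace $f$ by a candidate with $\tau(f)=0$ and $\eta(f)=0$. We also obtain generators $\gamma_1,\dots,\gamma_r$ of the stabilizer of $(0,0)$. Since $(0,0)$ is the pair of $\id_M$ as well, this stabilizer is
\[\Gamma_2=\{\gamma\in\Gamma_1\mid\tau(\gamma)=0,\ \eta(\gamma)=0\}.\]
The remaining candidates are the maps $\gamma f$ with $\gamma\in\Gamma_2$.

Finally, the elements of $\Gamma_2$ preserve the fundamental class of $\wt M$. By Lemma~\ref{l:composition}(b), $\lambda$ is a homomorphism on $\Gamma_2$ and $\lambda(\gamma f)=\lambda(\gamma)+\lambda(f)$. By Theorem~\ref{t:ses}, some candidate is homotopic to an isomorphism if and only if $\lambda(f)$ lies in the subgroup of $L/\Theta(M)$ generated by $\lambda(\gamma_1),\dots,\lambda(\gamma_r)$. Proposition~\ref{p:lambda} turns this into a system of linear equations over $\bbZ$.
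\end{proof}

The rest of the paper proves \cl{equiv} and \cl{orb}. We begin with the group theory.

\section{Polycyclic and arithmetic groups}

In this section, group elements are stored by representatives, on which products, inverses and the relevant actions are computable. We never need to decide whether two representatives are equal. Finitely generated abelian groups are given by presentations.

\subsection*{Polycyclic sequences}

Generators of a group do not in general determine finitely many generators of a stabilizer of infinite index. As in \cite{FV}, we therefore keep more information.

\begin{defn}
A \emph{polycyclic sequence} for a group $U$ is a list of generators $g_1,\dots,g_r$ such that each $U^{j-1}$ is normal in $U^j=\langle g_1,\dots,g_j\rangle$. An action of $U$ on a finitely generated abelian group $H$ is \emph{unipotent} if $H\otimes\bbQ$ has a finite invariant filtration with trivial action on the quotients.
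\end{defn}

The next proposition is the kernel computation of \cite[Section~5]{FV}, adapted to stabilizers.

\begin{prop}\label{p:poly}
Let $U$ be given by a polycyclic sequence and act unipotently on $H$. Then one can solve the orbit problem, and the stabilizer is obtained with a polycyclic sequence.
\end{prop}

\begin{proof}
Consider first any action of $U$ and the stabilizer $S$ of a point $x$. The group $(S\cap U^j)/(S\cap U^{j-1})$ embeds into the cyclic group $U^j/U^{j-1}$. The class of $g_j^t$ lies in the image exactly when $g_j^tx\in U^{j-1}x$. These $t$ therefore form a subgroup $t_j\bbZ$. If $h_j\in U^{j-1}$ satisfies $g_j^{t_j}x=h_jx$, then the elements $h_j^{-1}g_j^{t_j}$ form a polycyclic sequence for $S$. There are two cases in which $t_j$, $h_j$ and membership in the orbit are easily computed: when the orbit is finite, by listing it, and when $U$ acts by translations of a finitely generated abelian group, by linear algebra.

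Put $H_0=H$. Let $H_{l+1}$ consist of the elements that have a non-zero multiple in $\sum_j(g_j-1)H_l$. This is a computable descending chain of invariant subgroups, $U$ acts trivially on $H_l/H_{l+1}$, and by unipotence the chain reaches the torsion subgroup.

Suppose that $x'$ has been moved within its orbit so that $x'\equiv x\pmod{H_l}$, and that a polycyclic sequence is known for the stabilizer of $x+H_l$. This stabilizer acts on $(x+H_l)/H_{l+1}$ by translations. So we either find that $x$ and $x'$ lie in different orbits, or pass from $l$ to $l+1$. Once $H_l$ is finite, the case of a finite orbit finishes the computation.
\end{proof}

\subsection*{Arithmetic groups}

For an algebraic subgroup $\mathbf G\leq\GL_m$ defined over $\bbQ$, put $\mathbf G(\bbZ)=\mathbf G\cap\GL_m(\bbZ)$. A subgroup of $\mathbf G(\bbQ)$ is \emph{arithmetic} if it is commensurable with $\mathbf G(\bbZ)$. We call a subgroup of $\GL_m(\bbZ)$ arithmetic if it is so in some $\mathbf G$. It then has finite index in the group of integer points of its own Zariski closure. We need three known results.

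\begin{thm}\label{t:GS}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Borel, see \cite[Theorem~4.1]{PR}.)} A surjective homomorphism of algebraic groups over $\bbQ$ maps arithmetic subgroups to arithmetic subgroups.
\item \textup{(\cite{DJK}.)} From finitely many elements of $\GL_m(\bbQ)$, one can compute equations for the Zariski closure of the group that they generate.
\item \textup{(\cite[Algorithms A and B]{GS}.)} From equations for $\mathbf G$, one can compute generators of $\mathbf G(\bbZ)$. For $x,x'\in\bbZ^m$, one can decide whether $gx=x'$ for some $g\in\mathbf G(\bbZ)$, and find such a $g$.\qed
\end{enumerate}
\end{thm}

To pass from $\mathbf G(\bbZ)$ to a subgroup of finite index, one needs a membership test for that subgroup. Proposition~\ref{p:poly} provides it.

\begin{prop}\label{p:arith}
Let a group $\Gamma$, given by finitely many generators, act on finitely generated abelian groups $A$ and $H$. Assume that
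\begin{enumerate}[label=\textup{(\roman*)}]
\item the image $\Lambda$ of $\Gamma$ in $\GL(\ol A\oplus\ol H)$ is arithmetic;
\item one can decide whether a given automorphism of $A$ is induced by an element of $\Gamma$;
\item the kernel $U$ of $\Gamma\to\Aut A$ has a known polycyclic sequence and acts unipotently on $H$.
\end{enumerate}
Then one can solve the orbit problem for $\Gamma$ acting on $H$.
\end{prop}

\begin{proof}
Given $a\in\Aut A$ and $b\in\GL(\ol H)$, we can decide whether one element of $\Gamma$ induces both, and find it. Indeed, we test $a$ by (ii) and find a word $\gamma$ in the generators that induces it. We then need $u\in U$ that acts on $\ol H$ as $\gamma^{-1}b$. This is an orbit problem for a basis of $\ol H$, viewed as one element of a power of $\ol H$, and Proposition~\ref{p:poly} solves it.

An automorphism of $\ol A$ has finitely many lifts to $A$, and these can be listed. So membership in $\Lambda$ is decidable. We also obtain generators of the kernel $K$ of $\Gamma\to\Lambda$. They are the generators of the stabilizer in $U$ of a basis of $\ol H$, together with one element inducing $(a,\id)$ for each lift $a$ of $\id_{\ol A}$ that admits one.

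Compute the Zariski closure $\mathbf G$ of $\Lambda$. For $x\in H$, let $\mathbf S\leq\mathbf G$ be the stabilizer of its image $\ol x\in\ol H$, and compute generators of $\mathbf S(\bbZ)$. By (i), the subgroup $\Lambda\cap\mathbf S(\bbZ)$ has finite index in $\mathbf S(\bbZ)$. Using the membership test, list representatives $s_1,\dots,s_q$ of its left cosets and compute its Schreier generators. Lift these to $\Gamma$ by running through words. Together with the generators of $K$, the lifts generate the stabilizer of $\ol x$ in $\Gamma$.

Given $x'$, find $g\in\mathbf G(\bbZ)$ with $g\ol x=\ol{x'}$. If there is none, the orbits differ. Otherwise, $\ol{x'}\in\Lambda\ol x$ holds exactly when some $gs_l$ lies in $\Lambda$. In that case we can move $x'$ so that $\ol{x'}=\ol x$. The orbit of $x$ under the stabilizer of $\ol x$ is finite, and listing it completes the solution.
\end{proof}

\begin{cor}\label{c:modules}
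For finitely generated $\bbZ\pi$-modules $A$ and $A'$, one can decide whether they are isomorphic, find an isomorphism if they are, and compute generators of $\Aut_\pi A$.
\end{cor}

\begin{proof}
We may assume that the underlying abelian groups coincide. The module structures are then two elements of $H=\prod_{g\in\pi}\End A$, on which $\Gamma=\Aut A$ acts by conjugation. The group $\Gamma$ is an extension of $\GL(\ol A)$ by an explicit finite group. Proposition~\ref{p:arith} applies with trivial $U$.
\end{proof}

\section{Postnikov towers}\label{s:towers}

Let $X$ be a marked finite complex of dimension at most $n$. We write $P_i$ for its $i$-th Postnikov stage, $A_i=\pi_i(X)$ for its homotopy $\bbZ\pi$-modules, and $k_i\in H^{i+1}(P_{i-1};A_i)$ for its Postnikov invariants, with local coefficients. The $A_i$ are finitely generated abelian groups, because $\wt X$ is a finite complex.

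The map $X\to P_n$ is $(n+1)$-connected. Hence marked maps between two such complexes correspond, up to homotopy and compatibly with composition, to marked maps between their $n$-th stages. In particular, $\mcE(X)\cong\mcE(P_n)$. At the other end, $P_1=B\pi$ and $\mcE(P_1)$ is trivial.

\subsection*{An exact sequence for self-equivalences}

We recall the relevant obstruction theory; see for instance \cite{Baues}. Let primes refer to a second complex $X'$, and let $i\geq2$. A marked equivalence $g\colon P'_{i-1}\to P_{i-1}$ and a module isomorphism $a\colon A_i'\to A_i$ are induced by a marked equivalence $P_i'\to P_i$ if and only if
\begin{equation}\label{e:lift}
(g^{-1})^*a_*k_i'=k_i.
\end{equation}
For $X'=X$, the left-hand side defines an action of $\mcE(P_{i-1})\times\Aut_\pi A_i$ on $H^{i+1}(P_{i-1};A_i)$. There is an exact sequence
\begin{equation}\label{e:les}
H^i(P_{i-1};A_i)\xrightarrow{\ d\ }\mcE(P_i)\longrightarrow\mcE(P_{i-1})\times\Aut_\pi A_i,
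\end{equation}
in which the image of the last map is the stabilizer of $k_i$. Here $d(z)$ is the self-map of $P_i$ over $P_{i-1}$ whose difference class with the identity is the pullback of $z$.

\subsection*{Computations with Postnikov towers}

The stages are infinite complexes, but finite skeleta are enough for us.

\begin{prop}\label{p:tower}
For $i\leq n$, marked equivalences between $i$-th stages can be stored so that their composites, their inverses, and their actions on homotopy groups and on cohomology in degrees up to $n+1$ are computable. One can compute $A_i$, $k_i$, the map $d$, and a lift of any pair $(g,a)$ satisfying \eqref{e:lift}. An equivalence $P_n'\to P_n$ can be converted into a PL equivalence $X'\to X$.
\end{prop}

\begin{proof}
The homotopy groups of a finite simply connected complex are computable together with PL representatives of their generators \cite{Brown,FFWZ}. The coordinates of any other element are found by searching for a homotopy. Applied to universal covers, this computes homotopy modules and induced maps.

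Put $Z_{n+1}=X$. For $i=n,\dots,1$, obtain $Z_i$ from $Z_{i+1}$ by attaching finitely many cells of dimensions $i+2,\dots,n+2$ that kill $\pi_{i+1},\dots,\pi_{n+1}$. Then $Z_i$ is the $(n+2)$-skeleton of a model of $P_i$ and has the same cohomology in degrees up to $n+1$. Every marked map $P_i'\to P_i$ is represented by a PL map $Z_i'\to Z_i$. Two such maps represent the same class exactly when they are homotopic on the $(n+1)$-skeleton, which has a finite certificate. Inverses, lifts of pairs $(g,a)$, and the maps $X'\to X$ are thus found by searches.

Let $\iota\in H^{i+1}(Z_{i-1},Z_i;A_i)$ assign to each $(i+1)$-cell the class of its attaching map. Its image in $H^{i+1}(Z_{i-1};A_i)$ is $k_i$. Finally, consider a marked map $h\colon Z_i\to Z_i$ with a pointed homotopy in $Z_{i-1}$ from the inclusion to $h$, defined on the $(n+1)$-skeleton. The pullback of $\iota$ along this homotopy is the suspension of the difference class of $h$. We find $d(z)$ by searching for such a pair whose class is the restriction of $z$.
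\end{proof}

\subsection*{Arithmeticity}

Let $Q$ be a simply connected space with finitely many non-zero homotopy groups, all finitely generated. Sullivan \cite[\S\S6, 10]{Sullivan} and Wilkerson \cite{Wilkerson} proved the following. The homotopy classes of self-equivalences of the rationalization of $Q$ form the group $\mathbf A(\bbQ)$ of rational points of a linear algebraic group, which acts algebraically on rational homotopy and homology. Moreover, the homomorphism $\pi_0\hAut(Q)\to\mathbf A(\bbQ)$ has finite kernel and arithmetic image. We need a version for finite fundamental groups (compare \cite{DDK,Tri,BKK}) and include its short proof.

\begin{prop}\label{p:SW}
Let $P=P_i$. There are a linear algebraic group $\mathbf C$ over $\bbQ$ and a homomorphism $\mcE(P)\to\mathbf C(\bbQ)$ with arithmetic image, such that the actions on $\pi_j(\wt P)\otimes\bbQ$ and $H_j(\wt P;\bbQ)$ come from algebraic representations of $\mathbf C$ that commute with $\pi$. The subgroup $U_i\leq\mcE(P)$ of elements that act trivially on homotopy groups acts unipotently on each $H_j(\wt P;\bbZ)$.
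\end{prop}

\begin{proof}
Take $Q=\wt P$ and $E=\pi_0\hAut(Q)$. Deck transformations give $\rho\colon\pi\to E$. Let $\mathbf C\leq\mathbf A$ be the centralizer of the image of $\pi$, and let $C'\leq E$ be the preimage of $\mathbf C(\bbQ)$. The image of $C'$ is arithmetic in $\mathbf C$. The group $C'$ acts by conjugation on the finitely many homomorphisms $\pi\to E$ that agree with $\rho$ in $\mathbf A(\bbQ)$. So the centralizer $C$ of $\rho(\pi)$ in $E$ has finite index in $C'$.

It remains to see that the image of $\mcE(P)\to C$ has finite index. The fibration $Q\to P\to B\pi$ is classified by a pointed map $B\pi\to B\hAut(Q)$ inducing $\rho$. The higher homotopy groups of $B\hAut(Q)$ are finitely generated and almost all zero, by induction over the Postnikov tower of $Q$. The cohomology of $\pi$ with such coefficients is finite in each positive degree. Hence only finitely many pointed homotopy classes induce $\rho$, and $C$ permutes them. An element that fixes the class of our fibration extends to a self-equivalence of $P$ over $B\pi$. Since $Q$ is connected, this extension can be made pointed over $B\pi$, and it is then marked.

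An element of $U_i$ acts on the minimal model of $Q$ as the identity modulo decomposables. It therefore acts trivially on the quotients of the filtration of rational cohomology by word length. This filtration is finite in each degree, which proves the last statement.
\end{proof}

The group $\mathbf C$ is never computed. We only use its existence, to verify condition (i) of Proposition~\ref{p:arith}.

\section{Groups of self-equivalences}

We prove two claims by induction on $i=1,\dots,n$. Both are trivial for $i=1$.
\begin{itemize}[leftmargin=4.5em]
\item[\cl{poly}${}_i$] One can compute a polycyclic sequence for $U_i$. One can decide whether given module automorphisms $a_2,\dots,a_i$ of $A_2,\dots,A_i$ are induced by an element of $\mcE(P_i)$, and find it if they are.
\item[\cl{gen}${}_i$] One can compute generators of $\mcE(P_i)$. One can decide whether a marked equivalence $P_i'\to P_i$ exists, and find one if it does.
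\end{itemize}
In the next two proofs, we put $H=H^{i+1}(P_{i-1};A_i)$. By transfer,
\begin{equation}\label{e:transfer}
H\otimes\bbQ=\operatorname{Hom}_\pi\bigl(H_{i+1}(\wt P_{i-1};\bbQ),A_i\otimes\bbQ\bigr).
\end{equation}
In particular, $U_{i-1}$ acts unipotently on $H$ by Proposition~\ref{p:SW}.

\begin{proof}[Proof of \cl{poly}${}_{i-1}\Rightarrow{}$\cl{poly}${}_i$]
By \eqref{e:les}, the group $U_i$ is an extension of the stabilizer of $k_i$ in $U_{i-1}$ by the abelian group $\operatorname{im}d$. Proposition~\ref{p:poly} gives a polycyclic sequence for this stabilizer. List the images under $d$ of generators of $H^i(P_{i-1};A_i)$, followed by lifts of the pairs $(g,\id)$ for $g$ in that sequence. The result is a polycyclic sequence for $U_i$.

Given $a_2,\dots,a_i$, find $g\in\mcE(P_{i-1})$ that induces $a_2,\dots,a_{i-1}$. If there is none, the answer is negative. Otherwise, the elements with this property are the products $ug$ with $u\in U_{i-1}$. By \eqref{e:lift}, we have to decide whether some $u$ moves $(g,a_i)\cdot k_i$ to $k_i$. Proposition~\ref{p:poly} does this, and Proposition~\ref{p:tower} then provides the lift.
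\end{proof}

\begin{proof}[Proof of \cl{poly}${}_{i-1}+{}$\cl{gen}${}_{i-1}\Rightarrow{}$\cl{gen}${}_i$]
We apply Proposition~\ref{p:arith} to
\[\Gamma=\mcE(P_{i-1})\times\Aut_\pi A_i,\qquad A=A_2\oplus\dots\oplus A_i\]
and $H$. Generators of $\Gamma$ come from \cl{gen}${}_{i-1}$ and Corollary~\ref{c:modules}. The kernel of $\Gamma\to\Aut A$ is $U_{i-1}$, so conditions (ii) and (iii) follow from \cl{poly}${}_{i-1}$.

For (i), let $\mathbf D$ be the centralizer of $\pi$ in $\GL(A_i\otimes\bbQ)$. The map $\Aut A_i\to\GL(\ol A_i)$ is onto with finite kernel. As in the first paragraph of the proof of Proposition~\ref{p:SW}, the image of $\Aut_\pi A_i$ is therefore arithmetic in $\mathbf D$. Thus $\Gamma$ has arithmetic image in $\mathbf C\times\mathbf D$, where $\mathbf C$ belongs to $P_{i-1}$. By \eqref{e:transfer}, its action on $(A\oplus H)\otimes\bbQ$ comes from an algebraic representation of this product. Theorem~\ref{t:GS}(a) gives (i).

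We can therefore compute generators of the stabilizer of $k_i$ in $\Gamma$. By \eqref{e:les}, their lifts and generators of $\operatorname{im}d$ generate $\mcE(P_i)$.

To compare $P_i'$ with $P_i$, find a marked equivalence $g\colon P_{i-1}'\to P_{i-1}$ and a module isomorphism $a\colon A_i'\to A_i$. If either does not exist, there is no marked equivalence $P_i'\to P_i$. Otherwise, by \eqref{e:lift}, there is one exactly when $(g^{-1})^*a_*k_i'$ lies in the $\Gamma$-orbit of $k_i$. We decide this and, in the positive case, correct $(g,a)$ and lift it.
\end{proof}

\begin{proof}[Proof of \cl{equiv} and \cl{orb} from \cl{poly}${}_n$ and \cl{gen}${}_n$]
Take $X=M$ and $X'=N$. The claim \cl{equiv} follows from \cl{gen}${}_n$ and Proposition~\ref{p:tower}.

For \cl{orb}, clear denominators, so that the two given vectors lie in the invariant lattice
\[H=\ol{H_*(\wt M;\bbZ)}\oplus\mcO.\]
We apply Proposition~\ref{p:arith} to this $H$, to $\Gamma=\mcE(M)\cong\mcE(P_n)$ and to $A=A_2\oplus\dots\oplus A_n$. Generators of $\Gamma$ come from \cl{gen}${}_n$, and the action on $\mcO$ is computable by Proposition~\ref{p:primary}.

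We have $H_j(\wt M)=H_j(\wt P_n)$ for $j\leq n$. Since reduced norms are polynomial, formula \eqref{e:chi} shows that the action on $\mcO\otimes\bbQ$, like the one on homology, comes from an algebraic representation of the group $\mathbf C$ belonging to $P_n$. So (i) holds by Proposition~\ref{p:SW} and Theorem~\ref{t:GS}(a). The group $U_n$ acts unipotently on homology, and hence trivially on $\mcO$ by \eqref{e:chi}. Conditions (ii) and (iii) now follow from \cl{poly}${}_n$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{thebibliography}{99}
\small

\bibitem{Bastl} S.~Bastl et al., \emph{Algorithms in 4-manifold topology}, arXiv:2411.08775.

\bibitem{Baues} H.~J.~Baues, \emph{Obstruction Theory on Homotopy Classification of Maps}, Lecture Notes in Math.\ 628, Springer, 1977.

\bibitem{Brown} E.~H.~Brown, \emph{Finite computability of Postnikov complexes}, Ann.\ of Math.\ 65 (1957), 1--20.

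\bibitem{BKK} M.~Bustamante, M.~Krannich, A.~Kupers, \emph{Finiteness properties of automorphism spaces of manifolds with finite fundamental group}, Math.\ Ann.\ 388 (2024).

\bibitem{DJK} H.~Derksen, E.~Jeandel, P.~Koiran, \emph{Quantum automata and algebraic groups}, J.\ Symbolic Comput.\ 39 (2005), 357--371.

\bibitem{DDK} E.~Dror, W.~G.~Dwyer, D.~M.~Kan, \emph{Self homotopy equivalences of virtually nilpotent spaces}, Comment.\ Math.\ Helv.\ 56 (1981), 599--614.

\bibitem{FFWZ} M.~Filakovsk\'y, P.~Franek, U.~Wagner, S.~Zhechev, \emph{Computing simplicial representatives of homotopy group elements}, J.\ Appl.\ Comput.\ Topol.\ 2 (2018); arXiv:1706.00380.

\bibitem{FV} M.~Filakovsk\'y, L.~Vok\v{r}\'inek, \emph{Are two given maps homotopic? An algorithmic viewpoint}, Found.\ Comput.\ Math.\ 20 (2020); arXiv:1312.2337.

\bibitem{FQ} M.~H.~Freedman, F.~Quinn, \emph{Topology of 4-Manifolds}, Princeton University Press, 1990.

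\bibitem{FHK} S.~Friedl, T.~Hirsch, M.~Kegel, \emph{The unsolvability of the homeomorphism problem}, arXiv:2603.23630.

\bibitem{GS} F.~Grunewald, D.~Segal, \emph{Some general algorithms.\ I: Arithmetic groups}, Ann.\ of Math.\ 112 (1980), 531--583.

\bibitem{HK} I.~Hambleton, M.~Kreck, \emph{Cancellation, elliptic surfaces and algebraic structures on certain four-manifolds}, J.\ Reine Angew.\ Math.\ 444 (1993), 79--100.

\bibitem{KS} R.~C.~Kirby, L.~C.~Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann.\ of Math.\ Studies 88, 1977.

\bibitem{Kuperberg} G.~Kuperberg, \emph{Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization}, Pacific J.\ Math.\ 301 (2019), 189--241.

\bibitem{MM} I.~Madsen, R.~J.~Milgram, \emph{The Classifying Spaces for Surgery and Cobordism of Manifolds}, Ann.\ of Math.\ Studies 92, 1979.

\bibitem{MS} J.~W.~Milnor, J.~D.~Stasheff, \emph{Characteristic Classes}, Ann.\ of Math.\ Studies 76, 1974.

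\bibitem{NW} A.~Nabutovsky, S.~Weinberger, \emph{Algorithmic aspects of homeomorphism problems}, Contemp.\ Math.\ 231 (1999); arXiv:math/9707232.

\bibitem{Oliver} R.~Oliver, \emph{Whitehead Groups of Finite Groups}, London Math.\ Soc.\ Lecture Note Ser.\ 132, 1988.

\bibitem{PR} V.~Platonov, A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{Shiota} M.~Shiota, \emph{Nash Manifolds}, Lecture Notes in Math.\ 1269, Springer, 1987.

\bibitem{Simkova} M.~\v{S}imkov\'a, \emph{Are two finite $H$-spaces homotopy equivalent?}, arXiv:2203.00895.

\bibitem{Sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ.\ Math.\ IH\'ES 47 (1977), 269--331.

\bibitem{Tri} G.~Triantafillou, \emph{The arithmeticity of groups of automorphisms of spaces}, Contemp.\ Math.\ 231 (1999).

\bibitem{Wall} C.~T.~C.~Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer.\ Math.\ Soc., 1999.

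\bibitem{WallVI} C.~T.~C.~Wall, \emph{Classification of Hermitian forms.\ VI: Group rings}, Ann.\ of Math.\ 103 (1976), 1--80.

\bibitem{Wilkerson} C.~Wilkerson, \emph{Applications of minimal simplicial groups}, Topology 15 (1976), 111--130.

\end{thebibliography}

\end{document}
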